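\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\maj}{maj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Out-of-bag inference for arbitrary base learners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the out-of-bag error of a bagged predictor when nothing is assumed about the base learner or the data distribution. The target is the average conditional risk of the out-of-bag sub-ensembles. For a majority vote of $B\le n$ classifiers trained on bootstrap samples or subsamples of $n$ observations, the worst-case mean squared error is of exact order $\sqrt B/n$. Breiman's empirical finding that the estimate is as accurate as a test set of size $n$ therefore fails in general. Nevertheless, for $B\ge n$ the mean squared error is at most of order $\log B/\sqrt n$, without any margin condition, and for $B\ge n^2$ this is sharp up to a factor $\log\log B$. We also prove uniform consistency for thresholded averages of unbounded real-valued predictions. As a consequence, the jackknife+-after-bootstrap with mean aggregation has distribution-free training conditional coverage, a property that the jackknife+ is known to lack. Both consistency and coverage can fail if $B$ tends to infinity first.
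\end{abstract}

\section{Introduction}

A fitted predictor is of limited use without an assessment of its errors. For bagging and random forests, such an assessment is a by-product of training. Each member of the ensemble misses a constant fraction of the observations, so every observation can be predicted by the members that have not seen it. \citet{B96} proposed to estimate the prediction error in this way, and \citet[Section~3.1]{B01} reported empirical evidence that the estimate is as accurate as a test set of the size of the training sample. It has since become the default error estimate for random forests. Yet, to our knowledge, it has remained open how accurate it is for majority votes of general classifiers, and even whether it is consistent.

To fix ideas, let $T_n=(x_i,y_i)_{i=1}^n$ be an i.i.d.\ sample with labels $\pm1$, train $B$ classifiers on bootstrap samples, and let $\hat\mu^{[i]}$ be the majority vote of those whose sample omits $i$. The out-of-bag error and its target are
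$$
\hat R=\frac1n\sum_{i=1}^n\ind\{\hat\mu^{[i]}(x_i)\ne y_i\},
\qquad
\bar R=\frac1n\sum_{i=1}^n P_{(x_0,y_0)}\big(\hat\mu^{[i]}(x_0)\ne y_0\big),
$$
where the probability refers to a new observation only. Each summand of $\hat R-\bar R$ has mean zero, but the summands are dependent. The known stability properties of bagging do not control this dependence. They say that one observation typically moves the \emph{share} of votes by about $n^{-1/2}$, which is enough to overturn every close decision.

We obtain three results. First, we determine the worst-case value of $\E(\hat R-\bar R)^2$ over all base learners and distributions. It is of order $\sqrt B/n$ for $B\le n$, so the estimate is then worth a test set of size $n/\sqrt B$. The deterioration almost stops at $B=n$: the estimate is uniformly consistent if $\log B=o(\sqrt n)$, and it is not if $\log B\ge\sqrt n\log n$.

Second, we prove uniform consistency, at a polynomial rate, for every loss that is determined by the signs of finitely many out-of-bag sums. The summands need not be bounded or have moments. This covers soft votes, several classes and regression residuals.

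Third, we show that the jackknife+-after-bootstrap of \citet{KXB20}, with mean aggregation, has conditional coverage at least $1-2\alpha-o_P(1)$ given the training data. This holds uniformly over all distributions and base learners, for instance whenever $B$ is at most polynomial in $n$.

Our starting point is the idea of \citet{SL23}, who build on \citet{DW79} and \citet{BE02}. They treat the conditional probability of an error event as a risk, and show by exchanging observations that cross validation estimates it whenever the predictor is stable, consistent or not. To pass from stable predictions to stable indicators, they smooth with the conditional density of the response. We have neither a stability assumption nor a density. Instead we smooth with the Monte Carlo noise of the ensemble, and we arrange the exchange argument so that part of this noise remains available. Very little noise suffices, because a bagged statistic is close to a polynomial of low degree in the data, and the sign of such a polynomial is stable by the recent solution of the asymptotic Gotsman--Linial conjecture \citep{O26}.

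Subsections~\ref{sec:related} and~\ref{sec:notation} review earlier work and fix notation. Section~\ref{sec:main} contains the general theory, which is applied to majority votes in Section~\ref{sec:votes} and to prediction intervals in Section~\ref{sec:PI}. Remaining questions and the longer proofs are in the appendix.

\subsection{Related work}\label{sec:related}

\subsubsection{Out-of-bag errors}
\citet{BDS22} bound the bias of the out-of-bag squared error of regression forests, and \citet{RBHT22} propose standard errors for out-of-bag estimates. PAC-Bayesian results \citep{LIS19} bound the risk of a majority vote from above through out-of-bag statistics of single members or pairs, with a gap that need not vanish. For ordinary $k$-fold cross validation, \citet{NUW26} use the rule that predicts the majority label to prove a lower bound of order $\sqrt k/n$. That classical example also underlies our first lower bound.

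\subsubsection{Stability of bagging}
\citet{EEP05} derive stability of an ensemble from stability of its base learner. \citet{SBW24a} show that bagging stabilizes every base learner with bounded outputs, and \citet{BS26} extend this to general ensembling schemes. These guarantees concern the averaged output. To obtain stable decisions, \citet{SBW24b} replace the most voted label by a set of labels. We analyze the unmodified decision.

\subsubsection{Training conditional coverage}
The jackknife+ \citep{BCRT21} has marginal coverage at least $1-2\alpha$, but \citet{BB23} show that its conditional coverage can be near zero with probability close to $\alpha$. Positive results under stability \citep{ALS23,LB25} use an inflated interval or a continuity assumption on the response. For bagging, the stability they need is available when the base learner is bounded. For the jackknife+-after-bootstrap, the assumption-free guarantee of \citet{KXB20} is marginal and requires a random, binomially distributed $B$. \citet{ZZNN20} justify a related interval under consistency of the forest. Theorem~\ref{thm:PI} needs none of these conditions.

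\subsection{Preliminaries and notation}\label{sec:notation}

Let $z_i=(x_i,y_i)$, $i=0,\dots,n$, be i.i.d.\ with an arbitrary law $P$ on a measurable space $\mathcal Z$, and write $T_n=(z_1,\dots,z_n)$ and $[n]=\{1,\dots,n\}$. Independently of the data, let $(J_b,\omega_b)$, $b\in[B]$, be i.i.d.\ copies of a pair $(J,\omega)$. The \emph{bag} $J$ is a sequence of indices and $\omega$ is an independent random seed. We fix $\theta\in(0,1/4]$ and assume the following throughout.

\begin{itemize}
\item[\textbf{(C1)}] The bag consists either of $n$ uniform draws from $[n]$ with replacement, or of $m$ uniform draws without replacement, where $\theta n\le m\le(1-\theta)n$.
\end{itemize}

The \emph{score} of member $b$ at $z\in\mathcal Z$ is $h_b(z)=h((z_j)_{j\in J_b},\omega_b,z)\in\R^r$, where $h$ is any measurable function, possibly depending on $n$ and $B$. For a measurable $\varphi:\mathcal Z\times\{-1,0,1\}^r\to[0,1]$, put
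$$
S_i(z)=\sum_{b:\,i\notin J_b}h_b(z),\qquad \ell_i(z)=\varphi\big(z,\sgn S_i(z)\big),
$$
where signs are taken coordinatewise and $\sgn0=0$. Define
$$
\hat R=\frac1n\sum_{i=1}^n\ell_i(z_i),\qquad \bar R=\frac1n\sum_{i=1}^n\int\ell_i\,dP .
$$

\begin{example}[Majority votes]\label{ex:vote}
Let the labels and the base classifiers $\hat\mu_b$ take values $\pm1$. With $h_b(z)=y\hat\mu_b(x)$ and $\varphi(z,\sigma)=(1-\sigma)/2$, we recover the quantities of the introduction, a tie counting as half an error.
\end{example}

\begin{example}[Soft votes and residuals]
If member $b$ reports probabilities $\hat p_b(l\mid x)$ for $r$ classes, the score $h_b(z)=(\hat p_b(y\mid x)-\hat p_b(l\mid x))_{l\in[r]}$ yields the misclassification rate of the averaged probabilities. In regression, $h_b(z)=y-\hat\mu_b(x)-t$ yields the distribution function of the out-of-bag residuals at $t$.
\end{example}

We write $L=\log(nB)$, $q=\P(1\notin J)\ge\theta$, and $\nu\psi=\int\psi\,d\nu$. The positive constants $c,C$ depend only on $\theta$ and $r$ and may change between occurrences. All statements are for $n\ge n_0(\theta)$.

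\section{Main results}\label{sec:main}

\subsection{An exchange inequality for out-of-bag estimates}

Replacing one observation retrains a constant fraction of the ensemble, and may well change a constant fraction of its decisions. We therefore measure stability after averaging over some of the members.

Let $A_1$ be the set of $b$ for which index $1$ occurs in $J_b$ before any occurrence of $n$. Define $A_n$ by reversing the roles of $1$ and $n$, and let $A_0$ consist of the remaining members, whose bags contain neither index. Let $\mathcal H$ be the $\sigma$-field generated by $z_2,\dots,z_{n-1}$, these three sets, and $(J_b,\omega_b)_{b\in A_0}$.

\begin{definition}\label{def:eta}
Let $\ell_n'$ be $\ell_n$ with the training point $z_1$ replaced by an independent copy $z_1'$. The \emph{out-of-bag stability coefficient} is
$$
\eta=\sup_{z\in\mathcal Z}\E u_z^2,\qquad u_z=\E\big[\ell_n(z)-\ell_n'(z)\mid\mathcal H,z_1,z_1'\big].
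$$
\end{definition}

\begin{proposition}\label{prop:exchange}
We have $\E(\hat R-\bar R)^2\le\frac1{4n}+\frac\eta2$.
\end{proposition}

\begin{proof}
The variables $d_i=\ell_i(z_i)-\int\ell_i\,dP$ are exchangeable and $\E d_i^2\le1/4$, so it suffices to show $\E d_1d_n\le\eta/2$. The function $\ell_n$ uses only members in $A_0\cup A_1$, and $\ell_1$ only members in $A_0\cup A_n$. Hence $d_1$ and $d_n$ are independent given $(\mathcal H,z_1,z_n)$. For $i\in\{1,n\}$, let $F_i=\E[\ell_i(z_i)\mid\mathcal H,z_1,z_n]$, and let $\Pi_i$ subtract from a function its integral over $z_i$. Since the function $\ell_i$ does not depend on $z_i$, the conditional mean of $d_i$ is $\Pi_iF_i$. As $\Pi_1$ and $\Pi_n$ are commuting orthogonal projections,
$$
\E d_1d_n=\E[\Pi_1F_1\cdot\Pi_nF_n]=\E[\Pi_nF_1\cdot\Pi_1F_n]\le\E(\Pi_1F_n)^2=\tfrac12\int\E u_z^2\,P(dz).
$$
The inequality follows from Cauchy--Schwarz and the symmetry between $1$ and $n$.
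\end{proof}

\subsection{Finite ensembles are stable}

The next theorem holds for every distribution and every base learner.

\begin{theorem}\label{thm:stable}
\begin{itemize}
\item[(i)] For majority votes, as in Example~\ref{ex:vote},
$$
\eta\le C\min\Big\{\frac{\sqrt B}{n},\ \frac{\log(nB)}{\sqrt n}\Big\}.
$$
\item[(ii)] For arbitrary $h$ and $\varphi$,
$$
\eta\le C\rho_{n,B},\qquad\text{where}\quad \rho_{n,B}=\frac{(\log nB)^{5/4}\log n}{n^{1/4}}.
$$
\end{itemize}
By Proposition~\ref{prop:exchange}, the same bounds hold for $\E(\hat R-\bar R)^2$.
\end{theorem}

In part (i), the probability of a wrong decision is a monotone function of a single bagged statistic, with Lipschitz constant at most $B$. That statistic can be replaced by a polynomial of degree $O(\log nB)$, which explains the logarithm. In part (ii), the decision depends on the whole law of the score, whose scale may depend on the data in an arbitrary way. We show that deleting a block of observations changes all tail probabilities of this law by a small relative amount. The block then affects the sum essentially through a shift, and the argument of part (i) applies to that shift.

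\section{Majority votes}\label{sec:votes}

\subsection{Worst-case accuracy}

Let $V(n,B)$ be the supremum of $\E(\hat R-\bar R)^2$ in Example~\ref{ex:vote} over all distributions and base classifiers.

\begin{theorem}\label{thm:vote}
For each of the resampling schemes in (C1),
\begin{align*}
c\,\frac{\sqrt B}{n}\ &\le\ V(n,B)\ \le\ C\,\frac{\sqrt B}{n}&&\text{if }B\le n,\\
\frac{c}{\sqrt n}\ &\le\ V(n,B)\ \le\ C\,\frac{\log B}{\sqrt n}&&\text{if }B\ge n.
\end{align*}
If $B\ge n^2$, then moreover
$$
V(n,B)\ge c\min\Big\{1,\ \frac{\log B}{\sqrt n\,\log\log B}\Big\}.
$$
\end{theorem}

The upper bounds restate Theorem~\ref{thm:stable}(i). They give $V(n,B)\to0$ if $\log B=o(\sqrt n)$, whereas the last bound gives $V(n,B)\ge c$ if $\log B\ge\sqrt n\log n$. For comparison, a test set of size $n$ has mean squared error at most $1/(4n)$. The out-of-bag estimate matches this order uniformly if and only if $B$ stays bounded.

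\subsection{The risk of the full ensemble}

Let $\bar h=B^{-1}\sum_bh_b$ be the margin of the full ensemble and $R=\int\frac12(1-\sgn\bar h)\,dP$ its risk. In the examples behind Theorem~\ref{thm:vote} we have $R=\bar R$, so the lower bounds also apply to the estimation of $R$. In general the two risks differ only through close decisions.

\begin{proposition}\label{prop:full}
For every $t>0$,
$$
\E|\bar R-R|\le\P\big(|\bar h(z_0)|\le t\big)+\frac C{t^2}\Big(\frac1B+\frac1n\Big).
$$
\end{proposition}

\begin{remark}
A term for close decisions is unavoidable. Let $y=1$ always, and let the members be independent random signs with mean $B^{-1/2}$. As $B\to\infty$, the central limit theorem gives $\E R\to\Phi(-1)$ and $\E\hat R=\E\bar R\to\Phi(-\sqrt q)$, where $\Phi$ is the standard normal distribution function. This is the familiar effect of voting with fewer members, and it is the reason for taking $\bar R$ as the target.
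\end{remark}

\section{Prediction intervals}\label{sec:PI}

Now let the responses and the base predictors $\hat\mu_b$ be real-valued. Let $\hat\mu^{[i]}$ be the mean of the $\hat\mu_b$ with $i\notin J_b$, or zero if there are none, and put $r_i(z)=|y-\hat\mu^{[i]}(x)|$. For $\alpha\in(0,1/2)$, the jackknife+-after-bootstrap interval $PI_\alpha(x_0)$ is the closed interval from the $\lfloor\alpha(n+1)\rfloor$-th smallest of the numbers $\hat\mu^{[i]}(x_0)-r_i(z_i)$ to the $\lceil(1-\alpha)(n+1)\rceil$-th smallest of the numbers $\hat\mu^{[i]}(x_0)+r_i(z_i)$. It equals $\R$ if $\alpha(n+1)<1$. Let
$$
\alpha_n=P_{z_0}\big(y_0\notin PI_\alpha(x_0)\big)
$$
be its miscoverage probability given the training data and the fitted ensemble.

\begin{theorem}\label{thm:PI}
For every distribution, every base predictor and every $B$,
$$
\E(\alpha_n-2\alpha)_+^2\le C\rho_{n,B}/\alpha .
$$
In particular, if $\log B\le n^{1/6}$, then $\P(\alpha_n>2\alpha+\eps)\to0$ for every $\eps>0$, uniformly over distributions and base predictors.
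\end{theorem}

\begin{proof}
Fix $z_0$ and consider the loss $\ell_i(z)=\ind\{r_i(z)\ge r_i(z_0)\}$. It has the form of Subsection~\ref{sec:notation}. Indeed, let $e_b(z)=y-\hat\mu_b(x)$ and
$$
h_b(z)=\big(e_b(z)-e_b(z_0),\ e_b(z)+e_b(z_0),\ 1\big).
$$
If the third coordinate of $S_i(z)$ is positive, $\ell_i(z)$ indicates that the product of the first two is nonnegative. Otherwise $\ell_i(z)=\ind\{|y|\ge|y_0|\}$. Write $\hat p(z_0)$ and $\bar p(z_0)$ for the resulting $\hat R$ and $\bar R$. Integrating Theorem~\ref{thm:stable}(ii) over $z_0$ gives $\E\|\hat p-\bar p\|^2\le C\rho_{n,B}$, with the norm of $L^2(P)$.

Now condition on the training data and the ensemble. If $y_0\notin PI_\alpha(x_0)$, then $r_i(z_0)>r_i(z_i)$ for at least $(1-\alpha)(n+1)$ indices. Hence $\alpha_n\le\beta:=P(A)$, where $A=\{\hat p\le\alpha\}$. The function $\bar p$ is the mean of the functions $p_i(z_0)=P_z(r_i(z)\ge r_i(z_0))$. They satisfy $P(p_i\le t)\le t$, and therefore $\int_Ap_i\,dP\ge\int_0^\beta(\beta-t)\,dt$. It follows that
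$$
\beta^2/2\le\int_A\bar p\,dP\le\alpha\beta+\sqrt\beta\,\|\hat p-\bar p\|.
$$
If $\beta>2\alpha$, this yields $(\beta-2\alpha)^2\le4\|\hat p-\bar p\|^2/\beta\le2\|\hat p-\bar p\|^2/\alpha$.
\end{proof}

The second paragraph of the proof is the averaging argument of \citet{R82}; see \citet{BB23} and \citet{G26} for related uses. Some restriction on $B$ is necessary, as the next result shows. In particular, Theorem~\ref{thm:PI} has no counterpart for the idealized ensemble with $B=\infty$.

\begin{proposition}\label{prop:fail}
For every $\alpha\in(0,1/2)$ there are a distribution and base predictors, depending on $n$ but not on $B$, such that
$\liminf_{n\to\infty}\liminf_{B\to\infty}\P(\alpha_n=1)\ge\alpha/2$.
\end{proposition}

\appendix

\section{Discussion and further remarks}

\begin{remark}[Remaining gaps]
For $B>n$, Theorem~\ref{thm:vote} leaves a gap of a factor $\log n$ when $B<n^2$ and $\log\log B$ beyond. For general scores, the best power of $n$ lies between the $n^{-1/4}$ of Theorem~\ref{thm:stable}(ii) and the $n^{-1/2}$ of Theorem~\ref{thm:vote}, and we have not determined it. The lower bounds are worst-case statements. They do not exclude that particular base learners, such as fully grown trees, behave better.
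\end{remark}

\begin{remark}[Scope of Theorem~\ref{thm:PI}]
The level $1-2\alpha$ is that of the marginal guarantee of \citet{KXB20}. Under their additional assumptions, \citet{LB25} reach $1-\alpha$ for the jackknife+. Our proof uses the additive form of the aggregate and does not cover, for example, the median.
\end{remark}

\section{Proofs of main results}

\subsection{Preparations for Theorem~\ref{thm:stable}}

Fix $z$, abbreviate $u=u_z$ and $S=S_n(z)$, and let
$$
X=\ind\{n\notin J\}\,h\big((z_j)_{j\in J},\omega,z\big).
$$
Let $\nu$ be the law of $X$ given $z_1,\dots,z_{n-1}$, and let $\lambda$ be its law given, in addition, that the member belongs to $A_1$. A prime indicates that $z_1$ has been replaced by $z_1'$. Let $\mathcal D=\sigma(z_1',z_1,\dots,z_{n-1})$ and $\mathcal G=\mathcal D\vee\mathcal H$.

Given $\mathcal D$, the vector $S$ is a sum of $B$ independent draws from $\nu$. Given $\mathcal G$, it is a fixed vector plus the sum of $M=|A_1|$ independent draws from $\lambda$. The same holds for $S'$ with $\lambda'$ and the same fixed vector. The number $M$ is independent of $\mathcal D$ and binomial with parameters $B$ and $\pi=\P(b\in A_1)\ge\theta/2$.

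We may assume that the number $s$ of distinct indices in $J$ satisfies $\theta n\le s\le(1-\theta)n$. For the bootstrap, this fails with probability at most $2e^{-cn}$, by the bounded differences inequality. Conditioning every bag on it changes the law of the ensemble, and the conditional laws defining $u$, by at most $CBe^{-cn}$ in total variation. This is at most $C/n$ unless $\log B>\sqrt n$, in which case the theorem is trivial. The law of the conditioned bag is still invariant under permutations of $[n]$.

Outside $A_1$, the variable $X$ does not depend on $z_1$. Thus
\begin{equation}\label{eq:lambda}
\pi\lambda\le\nu,\qquad\pi\lambda'\le\nu',\qquad\pi(\lambda-\lambda')=\nu-\nu'.
\end{equation}
Both $\P(1\in J,n\in J)$ and $\P(1\in J,n\notin J)$ are at least $c$, whence
\begin{equation}\label{eq:atom}
c\le\P(n\in J_b\mid b\in A_1)\le1-c .
\end{equation}
In particular, $\lambda$ and $\lambda'$ have mass at least $c$ at zero.

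We use the inequality of \citet{E68}: if $Y_1,\dots,Y_N$ are independent real random variables with independent copies $Y_j'$, then
\begin{equation}\label{eq:esseen}
\sup_t\P\Big(t\le\sum_jY_j\le t+1\Big)\le C\Big(\sum_j\E\big[(Y_j-Y_j')^2\wedge1\big]\Big)^{-1/2}.
\end{equation}
Note that $\E[(Y_j-Y_j')^2\wedge1]\ge\P(Y_j=0)\,\E[Y_j^2\wedge1]$.

The next lemma combines the well-known damping of high-order interactions by resampling \citep[see, e.g.,][]{S26} with Lemma~\ref{lem:GL}.

\begin{lemma}\label{lem:smooth}
Let $1\le k\le n-1$. Let $\psi:\R^r\to[-1,1]$ be measurable, and let $\Gamma:\R\to[0,1]$ be nondecreasing and $2B$-Lipschitz. Both may depend measurably on $z_{k+1},\dots,z_{n-1}$. Then $f=\nu\psi$ and $f'=\nu'\psi$ satisfy
$$
\E|\Gamma(f)-\Gamma(f')|\le CL/\sqrt k,\qquad
\E\big[|f-f'|\,|\Gamma(f)-\Gamma(f')|\big]\le C/k .
$$
\end{lemma}

\begin{proof}
For $j\le k$, draw two independent observations, and let a uniform $\xi\in\{-1,1\}^k$ select which of them is $z_j$. Condition on all observations, so that $f$ is a function of $\xi$. Let $\xi^j$ be $\xi$ with coordinate $j$ reversed. Since $f$ is symmetric in $z_1,\dots,z_k$, it suffices to bound the expectations with $f'=f(\xi^j)$, averaged over $j\in[k]$.

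For fixed $(J,\omega)$, the function $H(\xi)=\psi(X)$ depends only on coordinates in $J$. So its Fourier--Walsh coefficient $\hat H(A)$ vanishes unless $A\subseteq J$, an event of probability at most $(1-\theta)^{|A|}$. By Cauchy--Schwarz, $\hat f(A)^2\le(1-\theta)^{|A|}\E_{J,\omega}\hat H(A)^2$, and Parseval's identity gives
\begin{equation}\label{eq:damp}
\sum_{A\subseteq[k]}(1-\theta)^{-|A|}\hat f(A)^2\le1 .
\end{equation}
The second claim follows from monotonicity of $\Gamma$ and
$$
\sum_j\E_\xi\big[(f(\xi)-f(\xi^j))(\Gamma(f(\xi))-\Gamma(f(\xi^j)))\big]
=4\sum_A|A|\hat f(A)\widehat{\Gamma\circ f}(A)\le4\Big(\sum_A|A|^2\hat f(A)^2\Big)^{1/2}\le C.
$$
For the first claim, let $p$ be the part of $f$ of degree at most $d$. By \eqref{eq:damp}, $\E_\xi|\Gamma(f)-\Gamma(p)|\le2B(1-\theta)^{d/2}\le1/n$ for some $d\le CL$. We have $\Gamma(p)=\int_0^1\ind\{\Gamma(p)>t\}\,dt$, and each of these level sets has the form $\{p>a\}$ with $a$ not a value of $p$. Lemma~\ref{lem:GL} thus gives
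$\sum_j\E_\xi|\Gamma(p(\xi))-\Gamma(p(\xi^j))|\le8d\sqrt k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}(i)}

Here $X\in\{-1,0,1\}$, and $X=0$ exactly when $n\in J$. So $\nu$ is determined by its mean $f$, and $\E[(1+\sgn S)/2\mid\mathcal D]=\Gamma(f)$ for a nonrandom, nondecreasing, $B$-Lipschitz function $\Gamma$. We extend $\Gamma$ to $\R$ by constants.

By \eqref{eq:lambda}, $\lambda'$ arises from $\lambda$ by moving mass $|f-f'|/(2\pi)$ from one of the points $\pm1$ to the other. Hence $u$ is nonnegative if $f'\ge f$ and nonpositive otherwise, and
$$
\E[\,|u|\mid\mathcal D]=|\Gamma(f)-\Gamma(f')|.
$$
Next, replace the $M$ draws from $\lambda$ by draws from $\lambda'$, one at a time. A changed draw matters only if the rest of the sum lies in $[-1,1]$. By \eqref{eq:atom} and \eqref{eq:esseen}, this has conditional probability at most $C/\sqrt M$. Therefore $|u|\le C\sqrt B\,|f-f'|$, and
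$$
\E u^2\le\E\Big[\min\big\{1,C\sqrt B\,|f-f'|\big\}\,|\Gamma(f)-\Gamma(f')|\Big].
$$
Now apply Lemma~\ref{lem:smooth} with $k=n-1$. \qed

\subsection{Proof of Theorem~\ref{thm:stable}(ii)}

Let $W$ record the seed, the pattern of repetitions in $J$, and whether $n\in J$. Given $W$ with $n\notin J$, the distinct indices of $J$ form a uniformly distributed $s$-tuple from $[n-1]$. For $I\subseteq[n-1]$ with $|I|\le\theta n/2$, let $\nu_I$ be the law of $X$ when $W$ keeps its distribution but this tuple is drawn from $[n-1]\setminus I$. Then $\nu_I$ does not depend on $(z_j)_{j\in I}$.

Call a pair $(\psi,v)$ of measurable functions on $\R^r$ \emph{admissible} if
\begin{itemize}
\item $|\psi|\le v$, and $v$ is a sum of at most $2r$ monotone $[0,1]$-valued functions of one coordinate each;
\item $|\psi(a)-\psi(a')|\le\sum_l|F_l(a_l)-F_l(a_l')|$ for some monotone functions $F_l:\R\to[0,1]$.
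\end{itemize}
We prove the following lemma after the main argument.

\begin{lemma}\label{lem:delete}
If $1\le|I|=k\le\theta n/2$, there is a function $\delta_I$ of $z_1,\dots,z_{n-1}$ with $\E\delta_I\le CL^{3/2}\sqrt{k/n}$ such that, simultaneously for all admissible pairs,
$$
|\nu\psi-\nu_I\psi|\le\delta_I\,(\nu v+1/B).
$$
\end{lemma}

Every function of $\sgn a_l$ is a linear combination of $1$, $\ind\{a_l>0\}$ and $\ind\{-a_l>0\}$. Expand $\varphi(z,\cdot)$ in products of these; there are at most $3^r$ terms, with coefficients bounded by $2^r$. After dropping and reflecting coordinates, we may thus assume that the loss is the indicator $\ind\{S>0\}$ of the open positive orthant.

If $B\le n^{1/4}$, apply Lemma~\ref{lem:delete} to $\nu$ and $\nu'$ with $I=\{1\}$, $\psi(a)=\ind\{t+a>0\}$ and $v=1$. Replacing summands one at a time and using \eqref{eq:lambda}, we get $\E u^2\le\E|u|\le CBL^{3/2}/\sqrt n\le C\rho_{n,B}$.

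So let $B>n^{1/4}$ and put $\gamma=L^{5/4}n^{-1/4}$. We claim that there is a constant $C_0\ge1$ with
\begin{equation}\label{eq:claim}
\E\big(|u|-C_0K^{-1/2}\big)_+\le C\gamma\sqrt K\qquad\text{for all }1\le K\le1/\gamma .
\end{equation}
This implies the result. Indeed, let $t_0=C_0\sqrt\gamma$, which we may assume to be less than one. Then \eqref{eq:claim} gives $\E(|u|-t)_+\le C\gamma/t$ for $t\in[t_0,1]$, and
$$
\E u^2\le2t_0^2+4\int_{t_0}^1\E(|u|-t)_+\,dt\le C\gamma\log n .
$$
We prove \eqref{eq:claim} in four steps.

\medskip\noindent\emph{Step 1: choice of scales.}
Let $k=\lceil K^{-1}\sqrt{n/L}\rceil$. The number being rounded is at least one, and $k\le\theta n/2$. Put $\nu_*=\nu_{[k]}=\nu'_{[k]}$ and $\delta=\delta_{[k]}+\delta'_{[k]}+\delta_{\{1\}}+\delta'_{\{1\}}$. Then
\begin{equation}\label{eq:k}
L/\sqrt k\le\gamma\sqrt K,\qquad\E\delta\le C\gamma/\sqrt K .
\end{equation}
Choose a nonrandom $\tau_0>0$ with $\sum_l\P(0<S^{(l)}<\tau_0)\le1/n$, where $S^{(l)}$ is the $l$-th coordinate of $S$. Let $\tau_l$ be the smallest $\tau\ge\tau_0$ with
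$$
\int\big((a_l/\tau)^2\wedge1\big)\,\nu_*(da)\le K/B .
$$
By continuity, equality holds if $\tau_l>\tau_0$, and in that case we call $l$ \emph{active}. The scales depend only on $z_{k+1},\dots,z_{n-1}$. From now on, coordinate $l$ is measured in units of $\tau_l$.

Let $\kappa_l(a)=\max\{-1,\min\{a_l,1\}\}$, $\kappa=(\kappa_l)_{l\le r}$, $w_l=\kappa_l^2$ and $w=\sum_lw_l$. We work on the event $\Omega=\{\delta\le c_0\}\in\mathcal D$, where $c_0$ is a sufficiently small constant. By \eqref{eq:k}, $\P(\Omega^c)\le C\gamma$. The pairs $(w_l/2,w_l)$ and $(\kappa_l/2,|\kappa_l|)$ are admissible, so on $\Omega$
\begin{equation}\label{eq:moments}
\nu w_l\le2K/B,\qquad|\nu\kappa-\nu_*\kappa|\le C\delta\sqrt{K/B}.
\end{equation}
For active $l$ we also get $\nu w_l\ge K/(2B)$. Given $W$ with $n\notin J$, index $1$ is missing from $J$ with probability at most $1-\theta$. Hence, for active $l$,
\begin{equation}\label{eq:spread}
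\pi\lambda w_l\ge\nu w_l-(1-\theta)\nu_{\{1\}}w_l\ge\theta\,\nu w_l-6c_0K/B\ge\theta K/(4B).
\end{equation}
The same bounds hold for $\nu'$ and $\lambda'$.

\medskip\noindent\emph{Step 2: smoothing.}
Fix a nondecreasing, twice continuously differentiable function $g$ with $g=0$ on $(-\infty,0]$, $g=1$ on $[1,\infty)$ and $g'\le2$. Put $G(a)=\prod_lg(a_l)$. Then
$$
|\ind\{S>0\}-G(S)|\le\sum_l\ind\{0<S^{(l)}<1\}.
$$
The inactive coordinates contribute at most $1/n$ in expectation. On $\Omega\cap\{M\ge\pi B/2\}$, each active coordinate contributes at most $CK^{-1/2}$ in conditional expectation given $\mathcal G$, by \eqref{eq:atom}, \eqref{eq:esseen} and \eqref{eq:spread}. The same holds for $S'$, and this determines $C_0$. Since $\P(M<\pi B/2)\le C/B\le C\gamma$, it remains to show that
\begin{equation}\label{eq:goal}
\E[\,|\tilde u|\ind_\Omega]\le C\gamma\sqrt K,\qquad\text{where}\quad\tilde u=\E[G(S')-G(S)\mid\mathcal G].
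\end{equation}

\medskip\noindent\emph{Step 3: a change of law acts as a shift.}
Fix the data in $\Omega$. Let $(Q,Q')$ be $(\lambda,\lambda')$ or $(\nu_*,\nu)$, let $Y_j\sim Q$ and $Y_j'\sim Q'$ be independent, and put $\Delta=Q'\kappa-Q\kappa$. We show that, for all $N\le B$ and $t\in\R^r$,
\begin{equation}\label{eq:shift}
\Big|\E G\Big(t+\sum_{j\le N}Y_j'\Big)-\E G\Big(t+N\Delta+\sum_{j\le N}Y_j\Big)\Big|\le CK\delta .
\end{equation}
Let $\psi_t(a)=G(t+a)-G(t)-\nabla G(t)\cdot\kappa(a)$. Then $|\psi_t|\le Cw$, by Taylor's formula on $[-1,1]^r$ and because $w\ge1$ elsewhere. The increments of $\psi_t$ are bounded by the sum of those of the monotone functions $g(t_l+a_l)+2\kappa_l(a)$. So $(\psi_t/C,w)$ is admissible. Lemma~\ref{lem:delete}, \eqref{eq:lambda} and \eqref{eq:moments} now give
$$
|Q'\psi_t-Q\psi_t|\le C\delta K/B,\qquad Qw\le CK/B,\qquad|\Delta|\le C\delta\sqrt{K/B}.
$$
Since $\nabla G$ is bounded and Lipschitz, and $|a|\wedge1\le\sqrt{w(a)}$, we have
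\begin{align*}
\E G(t+Y_1')-\E G(t+Y_1)&=\nabla G(t)\cdot\Delta+(Q'\psi_t-Q\psi_t),\\
\E G(t+\Delta+Y_1)-\E G(t+Y_1)&=\nabla G(t)\cdot\Delta+O\big(|\Delta|\sqrt{Qw}+|\Delta|^2\big).
\end{align*}
Thus replacing $Y_1'$ by $Y_1+\Delta$ costs at most $C\delta K/B$, uniformly in $t$. Making $N$ such replacements, as in Lindeberg's method, proves \eqref{eq:shift}. The same proof applies with $a\mapsto g(a_l)$ in place of $G$.

\medskip\noindent\emph{Step 4: the effect of the shift.}
Let $f=\nu\kappa$ and $f'=\nu'\kappa$, so that $\lambda'\kappa-\lambda\kappa=(f'-f)/\pi$. On $\Omega$, \eqref{eq:shift} with $N=M$ gives
$$
|\tilde u|\le CK\delta+C\,|M/\pi-B|\,|f'-f|+\sum_l\E[\,|D_l|\mid\mathcal G],
$$
where $D_l=g(S^{(l)}+B(f_l'-f_l))-g(S^{(l)})$. Given $\mathcal D$, the second term has expectation at most $C\delta\sqrt K$, by \eqref{eq:moments}. As $g$ is monotone, $\E[\,|D_l|\mid\mathcal D]=|\E[D_l\mid\mathcal D]|$. Let $S_*$ be a sum of $B$ independent draws from $\nu_*$, and set
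$$
\Gamma_l(t)=\E_{S_*}\,g\big(S_*^{(l)}+B(t-\nu_*\kappa_l)\big).
$$
Two applications of \eqref{eq:shift} to the pair $(\nu_*,\nu)$, with $N=B$, yield
$$
|\E[D_l\mid\mathcal D]|\le|\Gamma_l(f_l')-\Gamma_l(f_l)|+CK\delta\qquad\text{on }\Omega .
$$
The function $\Gamma_l$ is nondecreasing and $2B$-Lipschitz. Both $\Gamma_l$ and $\kappa_l$, the latter written in the original units, depend on the data only through $z_{k+1},\dots,z_{n-1}$. Lemma~\ref{lem:smooth} therefore gives $\E[\,|\tilde u|\ind_\Omega]\le CK\,\E\delta+CL/\sqrt k$, and \eqref{eq:goal} follows from \eqref{eq:k}. \qed

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
Let $\eps=1/(nB)$. For each coordinate, use the quantiles of its $\nu$-marginal to partition $\R$ into at most $2/\eps$ intervals, each of which is a single point or has mass at most $\eps$. Call the products of these intervals \emph{cells}. A \emph{tail} is a union of cells obtained by restricting one coordinate to a half-line or to $\R$. For a cell $A$, put $\Delta_A=|\nu_I(A)-\nu(A)|$, and define
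$$
\delta^0=\max_{H\text{ a tail}}\frac{\sum_{A\subseteq H}\Delta_A}{\nu(H)+\eps}.
$$

Let $(\psi,v)$ be admissible. Let $\bar v_A$ be the sum of the suprema over $A$ of the monotone terms of $v$, and let $o_A\le2\bar v_A$ be the oscillation of $\psi$ on $A$. The oscillations of a monotone $[0,1]$-valued function over disjoint intervals sum to at most one. Hence $\sum_Ao_A\nu(A)\le r\eps$ and $\sum_A\bar v_A\nu(A)\le\nu v+2r\eps$. Each term of $\bar v$ is a mixture of indicators of tails with total weight at most one. Replacing $\psi$ on each cell by one of its values, we obtain
$$
|\nu\psi-\nu_I\psi|\le\sum_A\bar v_A\Delta_A+\sum_Ao_A\big(2\nu(A)+\Delta_A\big)\le3\delta^0(\nu v+4r\eps)+2r\eps .
$$
So we can take $\delta_I=12r\delta^0+2r/n$, and it remains to bound $\E\delta^0$.

As the data are i.i.d., this expectation is the same for all $I$ of size $k$. We may therefore fix the data and draw $I$ uniformly. Then draw $W$ independently, and draw $X$ as in the definition of $\nu_I$. Marginally $X\sim\nu$. Given $W$ and a bag with $n\notin J$, the set $I$ is a uniform $k$-subset of $[n-1]\setminus J$, which has at least $\theta n/2$ elements.

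Let $A$ be a cell with $\nu(A)>0$; other cells have $\Delta_A=0$. Put $E=\{X\in A\}$. Given $W$ with $n\notin J$, conditioning on $E$ gives the set $[n-1]\setminus J$ a Kullback--Leibler divergence from the uniform law of at most $-\log\P(E\mid W)$. By Lemma~\ref{lem:entropy}, the divergence of $I$ is at most $2k/(\theta n)$ times this. If $n\in J$, the divergence of $I$ is zero. By convexity and Jensen's inequality, the law of $I$ given $E$ has divergence at most
$$
\frac{2k}{\theta n}\,\E\Big[\log\frac1{\P(E\mid W)}\,\Big|\,E\Big]\le\frac{2k}{\theta n}\log\frac1{\nu(A)} .
$$
This law has density $\nu_I(A)/\nu(A)$ with respect to the uniform law. With $\eps_1=\eps(\eps/2)^r$, Pinsker's inequality gives
$$
\E_I\Delta_A\le C\nu(A)\sqrt{\frac kn\log\frac1{\nu(A)}}\le C\sqrt{\frac{kL}n}\,\big(\nu(A)+\eps_1\big),
$$
because $t\sqrt{\log(1/t)}$ increases on $(0,\eps_1]$. Summing over cells, the ratio in the definition of $\delta^0$ has expectation at most $C\sqrt{kL/n}$ for each fixed tail.

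The tails form $2r$ chains under inclusion. Split each chain into at most $CL$ groups within which $\nu(H)+\eps$ varies by at most a factor two. Every ratio is at most twice that of the largest tail in its group. Hence $\E_I\delta^0\le CL\sqrt{kL/n}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vote}}\label{sec:lower}

Only the lower bounds remain to be shown. Under either scheme in (C1), the base learner can produce $\lfloor\theta n\rfloor$ observations that, given $T_n$ and $i\notin J$, are independent uniform draws from $(z_j)_{j\ne i}$. For the bootstrap this is clear. For subsampling, use the seed to generate independent uniform labels in $[n-1]$, and assign the $j$-th element of the bag to the $j$-th distinct label. We call these observations \emph{draws}.

Let $\maj_N(\beta)$ be the expected sign of a sum of $N\ge1$ independent signs with mean $\beta$. It is odd and increasing in $\beta$. We have $\maj_{2j}=\maj_{2j-1}$ and, for odd $N$,
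\begin{equation}\label{eq:maj}
\maj_N'(\beta)=\frac N{2^{N-1}}\binom{N-1}{(N-1)/2}(1-\beta^2)^{(N-1)/2}\ge c\sqrt N
\qquad\text{if }|\beta|\le\frac3{\sqrt N}\wedge\frac12 .
\end{equation}
In particular, $|\maj_N(\beta)|\ge c\min\{1,\sqrt N|\beta|\}$ for all $N\ge1$.

Let the labels be fair signs, and let each member predict a constant label. Then $\bar R=R=1/2$. Put $T=\sum_{i=1}^ny_i$. For a classifier computed from the labels of the draws, the mean vote given $T_n$ and $i\notin J$ has the form $f(T-y_i)$. The expected sign of the $i$-th out-of-bag vote is then $F(T-y_i)$, where $F(t)=\E\maj_N(f(t))$, $N$ is binomial with parameters $B$ and $q$, and $\maj_0=0$. Since $\P(N\ge qB/2)\ge q/2$, the function $F$ has the sign of $f$ and
\begin{equation}\label{eq:F}
|F(t)|\ge c\min\{1,\sqrt B\,|f(t)|\}.
\end{equation}
Counting the labels of each sign gives
\begin{equation}\label{eq:mean}
\E[\hat R-\bar R\mid T_n]=\tfrac14\big[(1-T/n)F(T+1)-(1+T/n)F(T-1)\big].
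\end{equation}
By Jensen's inequality, the second moment of \eqref{eq:mean} is a lower bound for $V(n,B)$. Recall that $\P(T=t)\ge c/\sqrt n$ if $|t|\le2\sqrt n$ and $t$ has the parity of $n$.

\medskip\noindent\emph{The bound $c\sqrt{B\wedge n}/n$.}
Let each member predict the majority label among $N_1$ draws, where $N_1$ is the largest odd integer not exceeding $\theta n$. Then $f(t)=\maj_{N_1}(t/(n-1))$, and $F$ is odd and increasing. For $a=\lceil\sqrt{n/(B\wedge n)}\rceil$, \eqref{eq:F} gives $F(a)\ge c$. There are at most $a+1$ integers $t\in[-a,a]$ with the parity of $n$, and their increments $F(t+1)-F(t-1)$ sum to at least $2F(a)$. By Cauchy--Schwarz,
$$
\E\big(F(T+1)-F(T-1)\big)^2\ge c/(a\sqrt n)\ge c\sqrt{B\wedge n}/n .
$$
The terms of \eqref{eq:mean} that involve $T/n$ have second moment at most $1/(4n)$. This proves the bound when $B\wedge n$ exceeds a constant. Otherwise, let all members predict $+1$, which gives $V(n,B)\ge q/(4n)$.

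\medskip\noindent\emph{The bound for $B\ge n^2$.}
Let $1\le d\le\sqrt n/4$, let $N_d$ be the largest odd integer not exceeding $\theta n/d$, and put $\beta(t)=\maj_{N_d}(t/(n-1))$. By \eqref{eq:maj}, $\beta'(t)\ge c/\sqrt{nd}$ for $|t|\le2\sqrt n$. Choose integers $t_1<\dots<t_d$ in $[0,\sqrt n+1]$ with the parity of $n$ and with spacing $2\lfloor\sqrt n/(2d)\rfloor$.

A member computes the majority labels $U_1,\dots,U_d$ of $d$ disjoint blocks of $N_d$ draws. It then predicts a random sign with mean $\prod_j\frac12(U_j-\beta(t_j))\in[-1,1]$. Thus
$$
f(t)=\prod_{j=1}^d\frac{\beta(t)-\beta(t_j)}2 .
$$
At $t=t_j\pm1$, the $j$-th factor has modulus at least $c/\sqrt{nd}$ and every other factor at least $cd^{-3/2}$. So $f(t_j+1)$ and $f(t_j-1)$ have modulus at least $n^{-1/2}(Cd)^{-3d/2}$, and they have opposite signs. If $B\ge n(Cd)^{3d}$, then by \eqref{eq:F} the modulus of \eqref{eq:mean} is at least $c$ whenever $T\in\{t_1,\dots,t_d\}$. Hence $V(n,B)\ge cd/\sqrt n$. Since $B/n\ge\sqrt B$, we may take $d=\lfloor\min\{\sqrt n/4,\ c\log B/\log\log B\}\rfloor$. \qed

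\subsection{Proofs of Propositions~\ref{prop:full} and~\ref{prop:fail}}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
Let $\Xi$ be the $B\times n$ matrix with entries $\ind\{i\notin J_b\}-q$, and let $\|\Xi\|$ be its operator norm. For every $z$,
$$
\sum_{i=1}^n\big(S_i(z)-qB\bar h(z)\big)^2\le B\|\Xi\|^2 .
$$
If $|\bar h(z)|>t$, the fraction of indices with $\sgn S_i(z)\ne\sgn\bar h(z)$ is therefore at most $\|\Xi\|^2/(nBq^2t^2)$. Under both schemes, the entries of $\Xi$ are centered and negatively associated \citep{JP83}. Hence Hoeffding's bound holds for their linear combinations with coefficients of one sign. Splitting the coefficients by sign shows that $a^\top\Xi a'$ is sub-Gaussian with an absolute constant, for all unit vectors $a,a'$. A union bound over $1/4$-nets, which have at most $9^B$ and $9^n$ points, gives $\E\|\Xi\|^2\le C(n+B)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
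We reproduce a modular counterexample in the style of \citet{BB23} by an average of base predictors. Let $Q=\lfloor1/\alpha\rfloor+1$, let $x$ be uniform on $\{0,\dots,Q-1\}$, let $y=0$, and put $T=\sum_{i=1}^nx_i$. Let $p$ be the polynomial of degree at most $d=\lfloor\theta n\rfloor$ that equals $\ind\{Q\nmid t\}$ at the $d+1$ integers $t$ nearest to $\E T$.

Given $T_n$ and $i\notin J$, the product of the features of the first $j\le d$ draws of Subsection~\ref{sec:lower} has mean $((T-x_i)/(n-1))^j$. A linear combination of these products, with coefficients depending on $x$, is thus a base predictor with conditional mean $p(x+T-x_i)$. As $B\to\infty$, we get $\hat\mu^{[i]}(x)\to p(x+T-x_i)$ almost surely, for all $i$ and $x$.

Consider the event that $Q$ divides $T$, that all numbers $x+T-x_i$ are interpolation points, and that every value occurs fewer than $\lfloor\alpha(n+1)\rfloor$ times among the $x_i$. Its probability tends to $1/Q\ge\alpha/2$. On this event, $r_i(z_i)\to0$ and $\hat\mu^{[i]}(x)\to\ind\{x\ne x_i\}$. So the lower endpoint of $PI_\alpha(x)$ tends to $1$ for every $x$, and $\alpha_n=1$ for all large $B$.
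\end{proof}

\section{Auxiliary results}

Neither lemma in this section is new; the proofs are included for completeness. The first is a form of Han's inequality for sampling without replacement, and also follows from the entropy contraction in \citet{CGM21}.

\begin{lemma}\label{lem:entropy}
Let $U$ be a random $m$-subset of $[N]$, and let $I$ be a uniformly chosen $k$-subset of $U$. Writing $\KL$ for the divergence from the respective uniform law, we have $\KL(I)\le(k/m)\KL(U)$.
\end{lemma}

\begin{proof}
Order $U$ uniformly at random as $i_1,\dots,i_m$, and let $H$ denote entropy. By the chain rule, $\KL(I)=\sum_{j\le k}a_j$ and $\KL(U)=\sum_{j\le m}a_j$, where $a_j=\log(N-j+1)-H(i_j\mid i_1,\dots,i_{j-1})$. It suffices to show $a_j\le a_{j+1}$. Condition on $i_1,\dots,i_{j-1}$. Then $i_j$ and $i_{j+1}$ have a common law $p$ on $N-j+1$ points. Gibbs' inequality, with the reference law $p(\cdot)/(1-p(i_j))$ on the points other than $i_j$, and Jensen's inequality give
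$$
H(i_{j+1}\mid i_j)-H(p)\le\E\log(1-p(i_j))\le\log\Big(1-\sum_ip(i)^2\Big)\le\log\frac{N-j}{N-j+1}.\qedhere
$$
\end{proof}

The second lemma, and the idea of its proof, are due to \citet{O26}.

\begin{lemma}\label{lem:GL}
Let $p$ be a polynomial of degree at most $d$ without zeros on $\{-1,1\}^k$, and let $\xi$ be uniform on the cube. Then
$$
\Lambda:=\sum_{j=1}^k\P\big(\sgn p(\xi)\ne\sgn p(\xi^j)\big)\le8d\sqrt k .
$$
\end{lemma}

\begin{proof}
For matrices indexed by the cube, let $\|\cdot\|^2$ be $2^{-k}$ times the sum of the squared entries. Let $V_i$ be the space of functions $\sqrt{|p|}\,v$ with $\deg v\le i$, and let $V_{-1}=\{0\}$. Let $\Pi_i$ be the orthogonal projection onto $V_i\cap V_{i-1}^\perp$, which has rank $\binom ki$. Put $A=\sum_i(i-k/2)\Pi_i$, so that $\|A\|^2=k/4$.

Multiplication $X_j$ by $\xi_j$ is symmetric, orthogonal, and maps $V_i$ into $V_{i+1}$. Hence $\Pi_lX_j\Pi_i=0$ for $|l-i|>1$, and the commutator $[A,X_j]=\sum_{l,i}(l-i)\Pi_lX_j\Pi_i$ satisfies $\|[A,X_j]\|\le1$. Its operator norm is also at most one, because $2\mathrm i[A,X_j]=OX_jO^*-O^*X_jO$ for the unitary matrix $O=\sum_l\mathrm i^{\,l}\Pi_l$, where $\mathrm i=\sqrt{-1}$.

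The entries of the commutator are $A(\xi,\xi')(\xi_j'-\xi_j)$. Thus $|A(\xi,\xi')|\le1/2$ off the diagonal. Moreover, if $a_l$ is the contribution to $\|A\|^2$ of pairs at Hamming distance $l$, then $\sum_lla_l\le k/4=\sum_la_l$. It follows that $\sum_{l\ge2}a_l\le a_0$ and $a_1\ge k/4-2a_0$. Let $a_1^*$ be the contribution to $a_1$ of the edges on which $p$ changes sign. The other edges contribute at most $(k-\Lambda)/4$, so $\Lambda\le4a_1^*+8a_0$.

Let $D$ be multiplication by $\sgn p(\xi)\prod_j\xi_j$. This function takes equal values at the two ends of an edge on which $p$ changes sign. Hence $\|AD+DA\|^2\ge4a_0+4a_1^*\ge\Lambda/2$.

The product $\prod_j\xi_j$ is orthogonal to all polynomials of degree less than $k$, so $\Pi_lD\Pi_i=0$ if $l+i<k-d$. Since $D$ is orthogonal, the numbers $\|\Pi_lD\Pi_i\|^2$ form a probability distribution of $(l,i)$ with binomial marginals. Under it, $Y=l-k/2$ and $Z=k/2-i$ have the same law, $Z-Y\le d$, and $\|AD+DA\|^2=\E(Y-Z)^2$. As $Z|Z|-Y|Y|$ has mean zero,
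$$
\E(Y-Z)^2\le2\,\E\big|Z|Z|-Y|Y|\big|=4\,\E\big(Z|Z|-Y|Y|\big)_+\le4d\,\E(|Y|+|Z|)\le4d\sqrt k .\qedhere
$$
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem[Amann et~al.(2023)]{ALS23}
Amann, N., H. Leeb and L. Steinberger (2023). Assumption-lean conditional predictive inference via the jackknife and the jackknife+. arXiv:2312.14596.

\bibitem[Barber et~al.(2021)]{BCRT21}
Barber, R.~F., E.~J. Cand\`es, A. Ramdas and R.~J. Tibshirani (2021). Predictive inference with the jackknife+. \emph{Ann. Statist.} 49, 486--507.

\bibitem[Barber and Samworth(2026)]{BS26}
Barber, R.~F. and R.~J. Samworth (2026). Algorithmic stability via ensembling. arXiv:2609.10428.

\bibitem[B\'enard et~al.(2022)]{BDS22}
B\'enard, C., S. Da Veiga and E. Scornet (2022). Mean decrease accuracy for random forests: inconsistency, and a practical solution via the Sobol-MDA. \emph{Biometrika} 109, 881--900.

\bibitem[Bian and Barber(2023)]{BB23}
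Bian, M. and R.~F. Barber (2023). Training-conditional coverage for distribution-free predictive inference. \emph{Electron. J. Stat.} 17, 2044--2066.

\bibitem[Bousquet and Elisseeff(2002)]{BE02}
Bousquet, O. and A. Elisseeff (2002). Stability and generalization. \emph{J. Mach. Learn. Res.} 2, 499--526.

\bibitem[Breiman(1996)]{B96}
Breiman, L. (1996). Out-of-bag estimation. Technical report, University of California, Berkeley.

\bibitem[Breiman(2001)]{B01}
Breiman, L. (2001). Random forests. \emph{Mach. Learn.} 45, 5--32.

\bibitem[Cryan et~al.(2021)]{CGM21}
Cryan, M., H. Guo and G. Mousa (2021). Modified log-Sobolev inequalities for strongly log-concave distributions. \emph{Ann. Probab.} 49, 506--525.

\bibitem[Devroye and Wagner(1979)]{DW79}
Devroye, L. and T.~J. Wagner (1979). Distribution-free inequalities for the deleted and holdout error estimates. \emph{IEEE Trans. Inform. Theory} 25, 202--207.

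\bibitem[Elisseeff et~al.(2005)]{EEP05}
Elisseeff, A., T. Evgeniou and M. Pontil (2005). Stability of randomized learning algorithms. \emph{J. Mach. Learn. Res.} 6, 55--79.

\bibitem[Esseen(1968)]{E68}
Esseen, C.~G. (1968). On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9, 290--308.

\bibitem[Gasparin(2026)]{G26}
Gasparin, M. (2026). Jackknife+: new insights, extensions and merging. arXiv:2612.13491.

\bibitem[Joag-Dev and Proschan(1983)]{JP83}
Joag-Dev, K. and F. Proschan (1983). Negative association of random variables with applications. \emph{Ann. Statist.} 11, 286--295.

\bibitem[Kim et~al.(2020)]{KXB20}
Kim, B., C. Xu and R.~F. Barber (2020). Predictive inference is free with the jackknife+-after-bootstrap. \emph{Adv. Neural Inf. Process. Syst.} 33, 4138--4149.

\bibitem[Liang and Barber(2025)]{LB25}
Liang, R. and R.~F. Barber (2025). Algorithmic stability implies training-conditional coverage for distribution-free prediction methods. \emph{Ann. Statist.} 53. arXiv:2311.04295.

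\bibitem[Lorenzen et~al.(2019)]{LIS19}
Lorenzen, S.~S., C. Igel and Y. Seldin (2019). On PAC-Bayesian bounds for random forests. \emph{Mach. Learn.} 108, 1503--1522.

\bibitem[Nachum et~al.(2026)]{NUW26}
Nachum, I., R. Urbanke and T. Weinberger (2026). Minimax limits of $k$-fold cross-validation via majority. arXiv:2605.25859.

\bibitem[OpenAI(2026)]{O26}
OpenAI (2026). Average sensitivity of polynomial threshold functions. Preprint, github.com/openai/math.

\bibitem[Rajanala et~al.(2022)]{RBHT22}
Rajanala, S., S. Bates, T. Hastie and R. Tibshirani (2022). Confidence intervals for the generalisation error of random forests. arXiv:2201.11210.

\bibitem[R\"uschendorf(1982)]{R82}
R\"uschendorf, L. (1982). Random variables with maximum sums. \emph{Adv. in Appl. Probab.} 14, 623--632.

\bibitem[Soloff et~al.(2024a)]{SBW24a}
Soloff, J.~A., R.~F. Barber and R. Willett (2024a). Bagging provides assumption-free stability. \emph{J. Mach. Learn. Res.} 25(131), 1--35.

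\bibitem[Soloff et~al.(2024b)]{SBW24b}
Soloff, J.~A., R.~F. Barber and R. Willett (2024b). Building a stable classifier with the inflated argmax. \emph{Adv. Neural Inf. Process. Syst.} 37.

\bibitem[Steinberger and Leeb(2023)]{SL23}
Steinberger, L. and H. Leeb (2023). Conditional predictive inference for stable algorithms. \emph{Ann. Statist.} 51, 290--311. arXiv:1809.01412.

\bibitem[Su et~al.(2026)]{S26}
Su, Y., M. Ye, Y. Wang, J. Guo and Y. Liu (2026). Exact finite-sample variance decomposition of subagging: a spectral filtering perspective. arXiv:2604.10469.

\bibitem[Zhang et~al.(2020)]{ZZNN20}
Zhang, H., J. Zimmerman, D. Nettleton and D.~J. Nordman (2020). Random forest prediction intervals. \emph{Amer. Statist.} 74, 392--406.

\end{thebibliography}
}

\end{document}
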